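\documentclass[12pt]{article}
\usepackage{latexsym, amsmath, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\hfill \qed \vspace{0.2in}}
\def\qed{\rule{2.3mm}{2.3mm}}

\begin{document}
\title{\bf Holomorphic Poisson Manifolds of \\ Strong Compact Type and their Leaf Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Poisson manifold is of strong compact type if its source-simply-connected symplectic groupoid is compact. We solve the existence problem for such manifolds in the holomorphic category. Non-symplectic examples exist, their least complex dimension is five, and none of them is K\"ahler.

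We also determine the leaf spaces of dimension at most $18$ when the leaves are K\"ahler. They are precisely the finite unramified quotients of complex tori. The same condition is necessary in every dimension. However, a very general torus of dimension $q$ can occur only if there is an irreducible holomorphic symplectic manifold with second Betti number at least $q+4$.
\end{abstract}

\section{Introduction}

Symplectic groupoids play the same role for Poisson manifolds as Lie groups do for Lie algebras. Crainic, Fernandes and Mart\'{\i}nez Torres developed this analogy into a theory of Poisson manifolds of compact types \cite{CFM1, CFM2}. The counterpart of a compact semisimple Lie algebra is a Poisson manifold of \emph{strong compact type}, that is, one whose source-simply-connected groupoid is compact. A compact symplectic manifold with finite fundamental group is a trivial example. The basic problems are to find non-symplectic examples, and to decide which spaces occur as their leaf spaces.

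In the smooth category, the first example was found by Mart\'{\i}nez Torres \cite{MT}, building on work of Kotschick \cite{Kot}. Its leaves are K3 surfaces and its leaf space is a circle. Zwaan then realized all strongly integral affine circles and two-dimensional tori \cite{Zwaan}. These constructions rely on the periods of K3 surfaces, but the resulting Poisson structures are real.

Both problems make sense for holomorphic Poisson structures, whose integration theory is due to Laurent-Gengoux, Sti\'enon and Xu \cite{LSX}. The closest result here is a negative one. Druel, Pereira, Pym and Touzet proved that a compact leaf with finite fundamental group in a compact K\"ahler Poisson manifold splits off as a factor, after a finite unramified cover \cite{DPPT}. This prevents the variation of periods which a compact groupoid requires. To our knowledge, it has been unknown whether there is any non-symplectic holomorphic example.

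In this paper we show that there are many. After recalling how compactness is detected by periods, we study the case of K\"ahler leaves. We prove in Theorem \ref{structure} that the leaf space is finitely covered by a complex torus, and that each of its complex dimensions requires two irreducible factors in the leaf. In particular, a single K3 surface is never enough, in contrast with the real examples.

Our main result is the converse, Theorem \ref{existence}. Every compact complex manifold of dimension at most $18$ which is finitely covered by a complex torus is a leaf space, with products of K3 surfaces as leaves. The building block is Verbitsky's degenerate twistor family of an elliptic K3 surface \cite{Ver}. Its relation with Shafarevich--Tate twists is known from \cite{Markman, AR}, and we use this relation to make the family periodic.

We finish with examples. The smallest has dimension five, which is optimal without any assumption on the leaves. We also show that the number $18$ is optimal for products of K3 surfaces. We do not classify the leaf spaces of larger dimension, nor those with non-K\"ahler leaves.

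\section{Holomorphic Poisson manifolds of strong compact type}

In this section we fix the notation and adapt some facts from \cite{CF, CFM1, CFM2} to the holomorphic setting.

Let $X$ be a compact connected complex manifold with a holomorphic Poisson structure $\pi$. Denote by $\sigma$ the holomorphic symplectic form along the leaves. The real part of $\pi$ is a smooth Poisson structure with the same leaves, and its leafwise form is a constant multiple of $\re\sigma$. Let $\Sigma(X)$ be its Weinstein groupoid. When $\Sigma(X)$ is smooth, it is a holomorphic symplectic groupoid integrating $\pi$, with simply connected source fibers \cite{LSX}.

\begin{definition}
The holomorphic Poisson manifold $(X,\pi)$ is of strong compact type if $\Sigma(X)$ is a compact Hausdorff manifold.
\end{definition}

\begin{lemma}\label{regular}
If $(X,\pi)$ is of strong compact type, then $\pi$ has constant rank, and its leaves are compact with finite fundamental groups.
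\end{lemma}
\bproof
The isotropy group $G_x$ at a point $x$ is a compact complex Lie group. The leaf through $x$ is the quotient of a compact simply connected source fiber by a free action of $G_x$. Hence it is compact, with fundamental group $\pi_0(G_x)$.

The identity component of $G_x$ acts trivially on the normal space of the leaf, because the matrix coefficients are holomorphic functions on a compact connected manifold. By the linearization theorem for proper groupoids \cite{CS}, nearby isotropy groups are isomorphic to stabilizers of normal vectors in $G_x$. So the dimension of the isotropy group, which is the corank of $\pi$, is locally constant.
\eproof

We say that $(X,\pi)$ is \emph{fibered} if its leaves are simply connected and are the fibers of a holomorphic submersion $p:X\to B$. To give such a structure is to give a holomorphic relative $2$-form which is symplectic on each fiber. Put $q=\dim_\CC B$, and let $S$ be a fiber. On the universal cover $\widetilde B$ we have the holomorphic period map
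\[
w:\widetilde B\to H^2(S,\CC), \qquad w(b)=[\sigma_b].
\]
It satisfies $w(\gamma b)=\rho(\gamma)w(b)$, where $\rho$ is the action of $\pi_1(B)$ on cohomology. The \emph{monodromy group} at $b$ is the subgroup
\begin{equation}
N_b=\{\, d_b\langle w,c\rangle : c\in H_2(S,\ZZ) \,\}
\end{equation}
of the holomorphic cotangent space. A lattice will always mean a discrete subgroup of full rank. Let $K\subset H_2(S,\ZZ)$ consist of the classes $c$ for which $\langle w,c\rangle$ is constant.

\begin{lemma}\label{kernel}
If every $N_b$ is a lattice, then $H_2(S,\ZZ)/K\to N_b$ is an isomorphism for every $b$.
\end{lemma}
\bproof
For $c\notin K$, the zero set of $d\langle w,c\rangle$ is nowhere dense. By Baire's theorem the map is injective for some $b$. Thus $H_2(S,\ZZ)/K\cong\ZZ^{2q}$. For any other $b$ we have a surjection $\ZZ^{2q}\to\ZZ^{2q}$, which must be an isomorphism.
\eproof

The next criterion is the holomorphic form of the one used in \cite{MT, CFM2, Zwaan}.

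\begin{proposition}\label{criterion}
A fibered holomorphic Poisson manifold is of strong compact type if and only if every $N_b$ is a lattice.
\end{proposition}
\bproof
We use the following results of \cite{CF} on a regular Poisson manifold with simply connected leaves. Each isotropy group of the Weinstein groupoid is the conormal space modulo the group of transverse variations of the symplectic areas of $2$-spheres. The groupoid is smooth if and only if these groups are locally uniformly discrete. Since $\pi_2(S)=H_2(S,\ZZ)$, taking real parts identifies them with the groups $N_b$, up to a constant factor.

If $\Sigma(X)$ is smooth and compact, then $N_b$ is therefore discrete and cocompact. Conversely, if every $N_b$ is a lattice, then by Lemma \ref{kernel} these groups form a locally trivial bundle $N$ of lattices. So $\Sigma(X)$ is smooth. It is a principal bundle over $X\times_BX$ for the bundle of tori $T^*B/N$, and hence it is compact and Hausdorff.
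\eproof

\section{Poisson structures with K\"ahler leaves}

A compact simply connected K\"ahler manifold $S$ with a holomorphic symplectic form is a product $S_1\times\cdots\times S_k$ of irreducible holomorphic symplectic manifolds. The decomposition is unique, and automorphisms of $S$ permute the factors \cite{Bea, Bea2}. The algebra $H^\bullet(S_j,\cO)$ is generated by the conjugate of the symplectic form $\sigma_j$.

Write $H_j=H^2(S_j,\QQ)$, so that $H^2(S,\QQ)=\oplus_jH_j$. The Beauville--Bogomolov form $Q_j$ is a primitive integral quadratic form on $H_j$ of signature $(3,b_2(S_j)-3)$. We extend it to $H^2(S,\QQ)$ through the projection, and use the same letter for its bilinear form. It satisfies
\begin{equation}\label{Riemann}
Q_j(\sigma,\sigma)=0, \qquad Q_j(\sigma,\overline\sigma)>0.
\end{equation}
For a K\"ahler class $\kappa$ one has $Q_j(\kappa,\sigma)=0$ and $Q_j(\kappa,\kappa)>0$. If $\dim_\CC S_j=2m_j$ and $m=\sum_j m_j$, then Fujiki's relation \cite{Fujiki} gives
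\begin{equation}\label{Fujiki}
\int_S\alpha^{2m}=C\prod_j Q_j(\alpha,\alpha)^{m_j}, \qquad C>0.
\end{equation}

These facts impose the following restrictions.

\begin{theorem}\label{structure}
Let $(X,\pi)$ be a holomorphic Poisson manifold of strong compact type whose leaves are K\"ahler, of complex codimension $q\geq1$. Then $(X,\pi)$ is fibered, and
\begin{itemize}
\item the leaf space $B$ has a finite unramified cover which is a complex torus;
\item each leaf has at least $2q$ irreducible factors, so that $\dim_\CC X\geq 5q$;
\item the manifold $X$ is not K\"ahler.
\end{itemize}
\end{theorem}

The last item can also be deduced from \cite{DPPT}. We include a direct proof.

\section{The proof of Theorem \ref{structure}}\label{proof section}

We keep the hypotheses of Theorem \ref{structure} until its proof is complete. The first step is a standard use of the Lefschetz formula.

\begin{lemma}
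The manifold $(X,\pi)$ is fibered.
\end{lemma}
\bproof
By Lemma \ref{regular}, the universal cover of a leaf is compact, so it is a product as above. A deck transformation preserves $\sigma=\sum_j\sigma_j$ and permutes the factors. Hence it permutes the nonzero monomials in the $\overline\sigma_j$. These form a basis of $H^\bullet(\cO)$ and have even degree. The monomial $1$ is fixed, so the holomorphic Lefschetz number is positive. The deck transformation therefore has a fixed point, and is the identity.

Thus all leaves are compact and simply connected. By Reeb's stability theorem, they are the fibers of a holomorphic submersion.
\eproof

Choose $b_0\in\widetilde B$, and put $w_0=w(b_0)$. Let $Q_j$ and $H_j$ be those of the leaf over $b_0$.

\begin{lemma}\label{forms}
The Beauville--Bogomolov forms of any leaf are the forms $Q_j$, up to order and sign. A subgroup of finite index in $\pi_1(B)$ preserves each $Q_j$ and each $H_j$.
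\end{lemma}
\bproof
Each $Q_j$ has rank at least three, so it is an irreducible polynomial. The left hand side of (\ref{Fujiki}) does not depend on the point of $\widetilde B$, and it is invariant under $\rho$. By unique factorization, the same is true of the finite set $\{\pm Q_j\}$. Finally, $H_j$ is the intersection of the radicals of the $Q_i$ with $i\neq j$.
\eproof

We replace $B$ by the corresponding finite cover. Let $E\subset H^2(S,\QQ)$ be the annihilator of $K$. It is invariant under $\rho$, and $w$ takes its values in $w_0+E_\CC$. By Proposition \ref{criterion} and Lemma \ref{kernel}, $E$ has dimension $2q$, and both maps
\begin{equation}\label{developing}
\re w:\widetilde B\to \re w_0+E_\RR, \qquad \im w:\widetilde B\to \im w_0+E_\RR
\end{equation}
are local diffeomorphisms.

\begin{lemma}\label{line}
The projection of $E$ to $H_j$ is either zero or an isotropic line orthogonal to $w_0$.
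\end{lemma}
\bproof
The function $Q_j(\re w,\re w)$ descends to $B$, where it attains a maximum and a minimum. Since the maps (\ref{developing}) are open, the restriction of $Q_j$ to the affine space $\re w_0+E_\RR$ has both a local maximum and a local minimum. A polynomial of degree at most two with this property is constant. Therefore $Q_j(E,E)=0$ and $Q_j(\re w_0,E)=0$. In the same way, $Q_j(\im w_0,E)=0$.

By (\ref{Riemann}), the components of $\re w_0$ and $\im w_0$ span a positive plane in $H_j\otimes\RR$. Its orthogonal complement has signature $(1,b_2(S_j)-3)$, so an isotropic subspace of it has dimension at most one.
\eproof

Number the factors so that the projection is nonzero exactly for $j\leq r$. For these indices, let $f_j$ be a primitive integral generator of the line. Since $E\subset\oplus_{j\leq r}\QQ f_j$, we have $r\geq 2q$. This proves the second item of the theorem. Moreover,
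\begin{equation}\label{linear}
w=w_0+\sum_{j\leq r}t_jf_j
\end{equation}
for some holomorphic functions $t_j$ on $\widetilde B$. The representation $\rho$ sends $f_j$ to $\pm f_j$. After passing to a further finite cover, we may assume that it fixes each $f_j$.

\begin{lemma}
With these reductions, $B$ is a complex torus.
\end{lemma}
\bproof
The action of $\pi_1(B)$ on $E$ is now trivial, and so is its action on $H_2(S,\ZZ)/K$. By Lemma \ref{kernel}, there are closed holomorphic $1$-forms $\theta_1,\dots,\theta_{2q}$ on $B$ which give a basis of $N_b$ at every point. Their real parts form a closed coframe. Hence $B$ is diffeomorphic to a torus, and $b_1(B)=2q$.

Let $Z$ be the space of closed holomorphic $1$-forms on $B$. Pluriharmonic functions on $B$ are constant, so $Z\oplus\overline Z$ injects into $H^1(B,\CC)$. Thus $\dim_\CC Z\leq q$. On the other hand, $Z$ spans the cotangent space at each point. A basis of $Z$ is therefore a closed holomorphic coframe. The dual vector fields commute, and they exhibit $B$ as a complex torus.
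\eproof

It remains to prove the last item. A K\"ahler class on $X$ would restrict to a class $\kappa\in H^2(S,\RR)$ which is independent of $b\in\widetilde B$. By Lemma \ref{forms}, $Q_j(\kappa,w(b))=0$ for all $b$ and $j$. Since $q\geq 1$, some $t_j$ in (\ref{linear}) is not constant, and for this index $Q_j(\kappa,f_j)=0$. Then $f_j$ is orthogonal to the positive $3$-space spanned by the components of $\kappa$, $\re w_0$ and $\im w_0$. The orthogonal complement of that space is negative definite, whereas $f_j$ is nonzero and isotropic. This contradiction completes the proof of Theorem \ref{structure}.
\eproof

For use in Section \ref{examples}, we record a relation between the periods of $B$ and those of the leaf. Write $B=V/\Lambda$, with $b_0=0$. The equivariance of $w$ shows that each $dt_j$ is invariant under $\Lambda$, so $t_j$ is a linear form on $V$. Choose $e\in H_j$ with $Q_j(e,f_j)=1$. For $\lambda\in\Lambda$ we find
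\[
t_j(\lambda)=Q_j(\rho(\lambda)w_0-w_0,e)=Q_j(w_0,\rho(\lambda)^{-1}e-e).
\]
The vector $\rho(\lambda)^{-1}e-e$ lies in the orthogonal complement $f_j^\perp$ of $f_j$ in $H_j$. Hence
\begin{equation}\label{period relation}
t_j(\Lambda)\subset Q_j(w_0,f_j^\perp).
\end{equation}

In low dimensions this relation is no obstruction, and the first item of Theorem \ref{structure} has a converse.

\begin{theorem}\label{existence}
Let $B$ be a compact connected complex manifold of dimension $q$, where $1\leq q\leq18$. Then $B$ is the leaf space of a holomorphic Poisson manifold of strong compact type with K\"ahler leaves if and only if it has a finite unramified cover which is a complex torus.

In that case the leaves can be taken to be products of K3 surfaces. If $B$ is itself a torus, then $2q$ factors suffice.
\end{theorem}

\section{Existence of periodic families of K3 surfaces}\label{K3 section}

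Let $\varphi:S\to\PP^1$ be an elliptic K3 surface with a holomorphic section, and let $\sigma$ be a holomorphic symplectic form on $S$. We recall some facts from Kodaira's theory \cite{Kod}, \cite[Chapter V]{BHPV}. The identity components of the smooth loci of the fibers form a family $\cJ$ of commutative groups, which acts holomorphically on $S$ by translations. Its bundle of Lie algebras is $R^1\varphi_*\cO_S$, and the exponential map gives an exact sequence of sheaves
\begin{equation}\label{exp}
0\to R^1\varphi_*\ZZ\to R^1\varphi_*\cO_S\to\cJ\to0.
\end{equation}

A local section of the bundle of Lie algebras is a vertical vector field $v$, and $\iota_v\sigma=\varphi^*\alpha$ for a $(1,0)$-form $\alpha$ on the base. Restriction to the zero section shows that $v\mapsto\alpha$ is an isomorphism of line bundles. We use it to identify $R^1\varphi_*\cO_S$ with $\Omega^1_{\PP^1}$.

Let $s$ be a \emph{smooth} section of $\cJ$, and let $\tau_s$ be the diffeomorphism of $S$ given by translation by $s$. Locally $s=\exp\alpha$ for a smooth $(1,0)$-form $\alpha$. Two choices of $\alpha$ differ by a holomorphic $1$-form, so $\vartheta(s)=d\alpha$ is a global $2$-form on $\PP^1$. Locally over the base, $\tau_s$ is the time-one flow of a real vertical vector field $\xi$ with $\iota_\xi\sigma=\varphi^*\alpha$. Cartan's formula gives
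\begin{equation}\label{translation}
\tau_s^*\sigma=\sigma+\varphi^*\vartheta(s).
\end{equation}
We define a subgroup of $\CC$ by
\[
P(S,\sigma)=\Bigl\{\,\int_{\PP^1}\vartheta(s) : s \mbox{ is a smooth section of } \cJ\,\Bigr\}.
\]
By (\ref{translation}), $P(S,a\sigma)=aP(S,\sigma)$ for every $a\in\CC^*$.

\begin{lemma}\label{transcendental}
There is a constant $a\neq0$ such that $P(S,\sigma)$ contains $a\int_S v\wedge\sigma$ for every $v$ in the transcendental lattice of $S$.
\end{lemma}
\bproof
Represent a class in $H^1(\PP^1,R^1\varphi_*\ZZ)$ by a \v{C}ech cocycle of holomorphic $1$-forms. Write this cocycle as $\alpha_j-\alpha_i$, with smooth $(1,0)$-forms $\alpha_i$. By (\ref{exp}), the sections $\exp\alpha_i$ glue to a smooth section $s$. The form $\vartheta(s)=\overline\partial\alpha_i$ is, up to sign, a Dolbeault representative of the image of the class in $H^1(\PP^1,\Omega^1)\cong\CC$. So $P(S,\sigma)$ contains the image of
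\[
H^1(\PP^1,R^1\varphi_*\ZZ)\to H^1(\PP^1,R^1\varphi_*\cO_S)=H^2(S,\cO_S)
\]
under a fixed linear isomorphism $H^2(S,\cO_S)\cong\CC$.

A transcendental class $v$ vanishes on every component of every fiber. By the Leray spectral sequence it determines a class in $H^1(\PP^1,R^1\varphi_*\ZZ)$, whose image is $v^{0,2}$. By Serre duality, $v^{0,2}$ corresponds to a fixed nonzero multiple of $\int_Sv\wedge\sigma$.
\eproof

\begin{lemma}\label{nineteen}
Let $A\subset\CC$ be a finitely generated subgroup of rank at most $19$ which spans $\CC$ over $\RR$. Then there is a pair $(S,\sigma)$ as above with $A\subset P(S,\sigma)$.
\end{lemma}
\bproof
We may enlarge $A$ so that it has a basis $\mathbf a=(a_1,\dots,a_{19})$. Write the K3 lattice as $U\oplus L$, where $U$ is a hyperbolic plane and $L$ has signature $(2,18)$. Choose an orthogonal basis $e_0,\dots,e_{19}$ of $L_\QQ$ in which $e_1$ and $e_2$ are positive. The vector
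\[
x=\frac{e_1}{\sqrt{(e_1,e_1)}}+i\,\frac{e_2}{\sqrt{(e_2,e_2)}}
\]
satisfies $(x,x)=0$ and $(x,\overline x)>0$.

Put $\mathbf a'=((x,e_1),\dots,(x,e_{19}))$. Each of $\mathbf a$ and $\mathbf a'$ has linearly independent real and imaginary parts. Hence $\mathbf a'=h\mathbf a$ for some $h\in GL(19,\RR)$. Take $h_k\in GL(19,\QQ)$ converging to $h$. Define $x_k\in L_\CC$ by setting
\[
((x_k,e_1),\dots,(x_k,e_{19}))=h_k\mathbf a
\]
and choosing $(x_k,e_0)$ so that $(x_k,x_k)=0$. Then $x_k\to x$, so $(x_k,\overline x_k)>0$ for large $k$. By construction, $A\subset(x_k,L_\QQ)$.

By the surjectivity of the period map, such an $x_k$ is the class of a symplectic form $\sigma$ on a marked K3 surface $S$. Its N\'eron--Severi lattice contains $U$. So $S$ is projective, and it has an elliptic fibration with a section; see \cite{Huy} for these facts. Since $S$ is projective, $H^2(S,\QQ)$ is the direct sum of its algebraic and transcendental parts, and $\sigma$ is orthogonal to the first one. By Lemma \ref{transcendental}, $P(S,\sigma)$ contains a nonzero complex multiple of $A$. We finish by rescaling $\sigma$.
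\eproof

\begin{proposition}\label{block}
Let $T=V/\Lambda$ be a complex torus. Let $\ell\in V^*$ be a nonzero linear form such that $\ell(\Lambda)$ has rank at most $19$. Then there is a fibered holomorphic Poisson manifold $Y_\ell\to T$ whose leaves are K3 surfaces, and whose monodromy group at every point is $\ZZ\ell$.
\end{proposition}
\bproof
By Lemma \ref{nineteen}, we can choose $(S,\sigma)$ with $\ell(\Lambda)\subset P(S,\sigma)$. Let $\eta$ be an area form on $\PP^1$ of total area one. Following \cite{Ver}, put
\[
\sigma_t=\sigma+t\,\varphi^*\eta, \qquad t\in\CC.
\]
For reasons of type, $\sigma_t^2=0$ and $\sigma_t\wedge\overline{\sigma_t}=\sigma\wedge\overline\sigma$. Therefore the $3$-form $\Omega=\sigma_t\wedge dt$ on $S\times\CC$ is locally decomposable, and $\Omega\wedge\overline\Omega$ vanishes nowhere. It is also closed. It thus defines a complex structure for which it is a holomorphic volume form. Call this complex manifold $\mathcal S$. Since $dt\wedge\Omega=0$, the projection $t:\mathcal S\to\CC$ is holomorphic, and $\sigma_t$ is a holomorphic relative symplectic form. The fibers are K3 surfaces.

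Let $M$ be the abelian group of smooth sections $s$ of $\cJ$ such that $\vartheta(s)=c(s)\eta$ for a constant $c(s)$. We claim that $c:M\to P(S,\sigma)$ is onto. Indeed, if $\int\vartheta(s)=a$, then $\vartheta(s)-a\eta=\overline\partial\beta=d\beta$ for a smooth $(1,0)$-form $\beta$ on $\PP^1$. The section $s-\exp\beta$ lies in $M$ and is sent to $a$.

The group $M$ acts on $\mathcal S$ by
\[
s\cdot(x,t)=(\tau_{-s}(x),\,t+c(s)).
\]
By (\ref{translation}), this action preserves $\Omega$ and $dt$. Hence it is holomorphic, and it preserves the relative symplectic form.

Since $\Lambda$ is free, the homomorphism $\ell:\Lambda\to P(S,\sigma)$ lifts to $M$. The lift makes $\Lambda$ act on the pull-back of $\mathcal S$ by $\ell:V\to\CC$, covering its action on $V$. Let $Y_\ell$ be the quotient. Its period map is
\[
w(b)=[\sigma]+\ell(b)f, \qquad f=[\varphi^*\eta].
\]
The class $f$ is integral and takes the value one on the zero section. So $N_b=\ZZ\ell$.
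\eproof

\section{Construction of the monodromy lattice}

We now turn to Theorem \ref{existence}. The condition on $B$ is necessary by Theorem \ref{structure}, so assume that it holds. A connected finite unramified cover of a complex torus is again a complex torus. We may therefore write $B=T/G$, where $T=V/\Lambda$ and $G$ is a finite group acting freely on $T$.

The linear parts of the elements of $G$ act on $V$ and preserve $\Lambda$. Thus $V^*$ is a right module over the group algebra $\QQ G$. We need a $G$-invariant lattice in $V^*$ generated by linear forms to which Proposition \ref{block} applies. Call $\ell\in V^*$ \emph{small} if $\ell(\Lambda)$ has rank at most $q+1$.

\begin{lemma}\label{dense}
For each nonzero idempotent $e\in\QQ G$, the small forms are dense in $V^*e=\{\ell\in V^*:\ell\circ e=\ell\}$.
\end{lemma}
\bproof
The space $V^*e$ is dual to the complex vector space $eV$. Let $d\leq q$ be its dimension. The rational vector space $e\Lambda_\QQ$ has dimension $2d$, and it is dense in $eV$. So the complex hyperplanes of $eV$ spanned by $d-1$ vectors of $e\Lambda_\QQ$ are dense among all hyperplanes. If $\ell\in V^*e$ vanishes on such a hyperplane, then $\ell(\Lambda_\QQ)=\ell(e\Lambda_\QQ)$ has dimension at most $2d-(d-1)\leq q+1$.
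\eproof

\begin{lemma}\label{lattice}
There are nonzero small forms $\ell_1,\dots,\ell_k$ such that the forms $\ell_i\circ g$, for $1\leq i\leq k$ and $g\in G$, generate a lattice in $V^*$. If $G$ is trivial, one can take $k=2q$.
\end{lemma}
\bproof
Let $W$ be the $\QQ G$-module of all $\ell\in V^*$ with $\re\ell(\Lambda)\subset\QQ$. Then $W\otimes\RR\to V^*$ is an isomorphism. Since $\QQ G$ is semisimple, $W\cong\oplus_{i=1}^k e_i\QQ G$ for some nonzero idempotents $e_i$. Evaluation at these generators gives
\[
\mathrm{Hom}_{\QQ G}(W,V^*)\cong\oplus_{i=1}^k V^*e_i.
\]
The homomorphisms $\psi$ which induce an isomorphism $W\otimes\RR\to V^*$ form an open subset of this space. It is not empty, since it contains the inclusion. By Lemma \ref{dense}, it contains an element $\psi=(\ell_1,\dots,\ell_k)$ whose components are small. They are nonzero because $\psi$ is injective.

The forms $\ell_i\circ g$ generate a finitely generated subgroup of $\psi(W)$ which spans it over $\QQ$. Such a subgroup is a lattice in $V^*$. When $G$ is trivial, $k=\dim_\QQ W=2q$.
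\eproof

Since $q+1\leq19$, Proposition \ref{block} applies to each $\ell_i$. Let $p:Y\to T$ be the fiber product of the $Y_{\ell_i}$, with the sum of their relative symplectic forms. To descend to $B$, put
\[
\widehat X=\{\,(y_g)_{g\in G}\in Y^G : p(y_g)=g\,p(y_1) \mbox{ for all } g\in G\,\}.
\]
This compact manifold fibers over $T$ by $p(y_1)$. Its fiber over $z$ is the product of the fibers of $Y$ over the points $gz$, and we give it the sum of their symplectic forms.

The group $G$ acts on $\widehat X$ by $(hy)_g=y_{gh}$. The action preserves the relative symplectic form. It covers the action on $T$, so it is free. Hence $X=\widehat X/G$ is a fibered holomorphic Poisson manifold with leaf space $B$. Its leaves are products of $k|G|$ K3 surfaces, and these are K\"ahler \cite{BHPV}.

The second homology of a leaf is the direct sum of those of its factors. In a chart given by $V\to B$, the monodromy group is therefore
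\[
N_b=\sum_{i=1}^k\,\sum_{g\in G}\ZZ\,(\ell_i\circ g).
\]
It is a lattice by Lemma \ref{lattice}. By Proposition \ref{criterion}, $X$ is of strong compact type, and Theorem \ref{existence} is proved.
\eproof

\section{Examples}\label{examples}

We begin with the smallest case. Let $B=\CC/\Lambda$ be any elliptic curve, with coordinate $t$. Let $Y\to B$ be the family of Proposition \ref{block} for $\ell=t$. For $a\in\CC^*$, equip
\[
X=Y\times_BY
\]
with the Poisson structure whose leafwise form is $\sigma_t^{(1)}+a\,\sigma_t^{(2)}$. The superscripts refer to the two factors. The monodromy group is $(\ZZ+\ZZ a)\,dt$. So $X$ is of strong compact type exactly when $a$ is not real. The isotropy groups are then isomorphic to the elliptic curve $\CC/(\ZZ+\ZZ a)$.

The periods of the leaves vary, so no saturated neighborhood of a leaf is a Poisson product. Thus the splitting of \cite{DPPT} fails on this compact non-K\"ahler manifold, even near a single simply connected leaf.

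\begin{corollary}
The least complex dimension of a non-symplectic holomorphic Poisson manifold of strong compact type is five.
\end{corollary}
\bproof
The example above has dimension five. By Lemma \ref{regular}, in any non-symplectic example all leaves have the same positive codimension. They cannot be points, by Proposition \ref{criterion}. If they were surfaces, they would have trivial canonical bundle and finite fundamental group. They would then be K3 surfaces \cite{BHPV}, against the second item of Theorem \ref{structure}. So the leaves have dimension at least four.
\eproof

A product of manifolds of strong compact type is again of strong compact type. Hence leaf spaces of every dimension occur, and the bound $\dim_\CC X\geq5q$ is attained for every $q$. Nevertheless, the restriction $q\leq18$ in Theorem \ref{existence} reflects a real obstruction.

A torus $V/\Lambda$ of dimension $q$ determines a point $V^*\subset\mathrm{Hom}(\Lambda,\CC)$ of the Grassmannian of $q$-planes in $\CC^{2q}$. Call the torus \emph{very general} if this point lies on no proper subvariety defined over $\QQ$.

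\begin{proposition}
Suppose that a very general torus of dimension $q\geq1$ is the leaf space of a holomorphic Poisson manifold of strong compact type with K\"ahler leaves. Then some irreducible factor $S_j$ of a leaf satisfies $b_2(S_j)\geq q+4$.
\end{proposition}
\bproof
Finite covers of a very general torus are very general, so we may use the reductions and the notation of Section \ref{proof section}. For every basis $\lambda_1,\dots,\lambda_{2q}$ of $\Lambda_\QQ$, the space $V^*$ has a basis with period matrix $(I,Z)$, where the entries of $Z$ are algebraically independent over $\QQ$.

Choose $j$ with $t_j\neq0$, and let $A=t_j(\Lambda_\QQ)$. By the preceding remark, any $q$ rationally independent vectors of $\Lambda_\QQ$ form a complex basis of $V$. So $\dim_\QQ A\geq q+1$. If equality holds, we may assume that $t_j$ vanishes on $\lambda_2,\dots,\lambda_q$. Then $A$ has a basis proportional to $(1,Z_{11},\dots,Z_{1q})$. In that case no basis of $A$ satisfies a nontrivial homogeneous quadratic equation over $\QQ$.

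On the other hand, by (\ref{period relation}) and Lemma \ref{line}, $A$ lies in the image of
\[
Q_j(w_0,\cdot\,):\ f_j^\perp/\QQ f_j\to\CC.
\]
The source has dimension $b_2(S_j)-2$. If $b_2(S_j)\leq q+3$, it follows that $\dim_\QQ A=q+1$ and that this map is an isomorphism onto $A$. The form $Q_j$ is nondegenerate on $f_j^\perp/\QQ f_j$. Hence the identity $Q_j(w_0,w_0)=0$ is a nontrivial homogeneous quadratic equation over $\QQ$ satisfied by a basis of $A$. This is a contradiction.
\eproof

A K3 surface has $b_2=22$. So a very general torus of dimension at least $19$ does not occur when the leaves are products of K3 surfaces. If the first assertion of Theorem \ref{existence} held in all dimensions, the second Betti numbers of irreducible holomorphic symplectic manifolds would be unbounded.

\end{document}
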